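# Korteweg fluids with degenerate viscosity beyond the Bresch–Desjardins relation: weak formulation and global existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-data theory of compressible fluids whose viscosity vanishes at vacuum rests on an algebraic relation between shear and bulk viscosity due to Bresch and Desjardins. In this work, we remove this relation for a family of Navier–Stokes–Korteweg systems in two and three dimensions. The capillarity coefficient is $\kappa\rho^\beta$ with $-1\le\beta\le0$, which ranges from quantum fluids to classical constant capillarity. The viscosity is an arbitrary elliptic tensor whose eigenvalues lie between two powers of the density, with exponents in $\big(\frac{2\beta+4}{3},\frac{\beta+5}{3}\big)$. Shear and bulk viscosity may thus follow different power laws, and the fluid may be anisotropic.

We prove global existence of weak solutions for all initial data of finite energy, vacuum included, without drag terms or singular pressure. The velocity is constructed in a local Sobolev space on the set of positive density. The key estimate is obtained by testing the momentum equation with a weighted density gradient. It controls second derivatives of the density and the full velocity gradient by the initial energy.

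**Keywords:** Navier–Stokes–Korteweg equations, degenerate viscosity, anisotropy, vacuum, weak solutions.

## 1 Motivation

In a Korteweg fluid, the free energy depends on the density gradient, and the momentum balance contains a capillary stress of second order [DS85]. Such models describe diffuse interfaces and quantum fluids. Their viscosity typically depends on the density and tends to zero with it. The energy then gives no unweighted control of the velocity gradient, and the theory of [Lio98, FNP01, BJ18] for non-degenerate viscosities does not apply.

For a viscous stress $2\mu(\rho)Du+\lambda(\rho)\operatorname{div}u\,I$, Bresch and Desjardins found a second entropy under the constraint

$$\lambda(\rho)=2\big(\rho\mu'(\rho)-\mu(\rho)\big),\tag{1.1}$$

see [BDL03, BD03, BD07]. Without capillarity, this led to the stability result [MV07] and to the existence theorems [VY16, LX15, BVY22]. With capillarity, weak solutions were constructed for quantum fluids in [Jün10, AS17, LV18], for constant capillarity in [AS22], and for power-law capillarities in [JP26]. Large strong solutions for matched coefficients are obtained in [GHMZ26]. All these works assume (1.1). In one dimension there is only one viscosity, no such constraint is needed, and wide ranges of exponents are covered [GL16, ABS25].

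Relation (1.1) is not a consequence of physical principles. It determines the bulk viscosity from the shear viscosity, it is destroyed by small perturbations, and it excludes anisotropy. The closest result without it is due to Bresch, Lacave and Szlenk [BLS26], who treat stresses $\rho\,S(Du)$ with quantum capillarity. They obtain dissipative solutions, a notion weaker than solving the momentum equation in the sense of distributions.

The aim of this work is to construct distributional solutions under size conditions on the viscosity alone. Two difficulties have to be overcome.

The first is to find a substitute for the second entropy. We keep only its cross term, that is, we test the momentum equation with $\omega(\rho)\nabla\log\rho$. The weight $\omega$ is not dictated by the viscosity, and no cancellation with the viscous stress takes place. Instead, we choose $\omega$ so that the capillary stress is coercive and absorbs the viscous stress, whatever its structure. Coercivity is proved by systematic integration by parts in the spirit of [JM06, JP26].

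The second is that kinetic energy may concentrate at vacuum. We use the truncation of the velocity from [LV18], combined with a truncation of the density at a different scale as in [AS22]. The weighted estimates suffice for this in the stated range of exponents. As in the treatment of completely damaged solids in [HK15], the degenerate field is sought in a local Sobolev space on the positivity set of the coefficient, where Korn's inequality is available.

Section 2 fixes the notation. Section 3 presents the model, the weak formulation and the main result, Theorem 3.3. The proof occupies Section 4, and two auxiliary arguments are given in the appendix.

To the best of our knowledge, this is the first existence theorem for distributional solutions of multi-dimensional Korteweg systems with degenerate viscosity and general data that does not require (1.1).

## 2 Notation

Let $\Omega=\mathbb R^n/\mathbb Z^n$ with $n\in\{2,3\}$, let $T>0$, and let $B\in[1,2]$ be fixed.

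| Symbol | Meaning |
|---|---|
| $\Omega_T$, $\int$, $\iint$ | $\Omega\times(0,T)$, integral over $\Omega$, integral over $\Omega_T$ |
| $L^p$, $L^pY$ | $L^p(\Omega_T)$, $L^p(0,T;Y(\Omega))$ |
| $\nabla u$, $Du$ | the matrix $(\partial_ju_i)$ and its symmetric part |
| $\mathcal X$ | $L^2H^1\cap L^4$ |
| $\mathcal C$ | $C_c^\infty(0,\infty)$, extended by $0$ at $0$ |
| $f\simeq g$ | $cg\le f\le Cg$ |

The divergence of a matrix is taken row by row. Fix a smooth nondecreasing function $\phi$ with $\phi=0$ on $[0,\frac12]$ and $\phi=1$ on $[1,\infty)$. For $\delta\le1\le R$ and $j\in\mathbb N$, put

$$\chi_{\delta,R}(r)=\phi(r/\delta)\big(1-\phi(r/2R)\big),\qquad \chi_j=\chi_{1/j,j}.$$

Then $\chi_{\delta,R}=1$ on $[\delta,R]$, its support lies in $[\delta/2,2R]$, and $|r\chi_{\delta,R}'(r)|\le C$.

**Definition 2.1 (Admissible pairs).** Let $\rho\ge0$ and $u$ be measurable on $\Omega_T$, with $u=0$ outside $P:=\{\rho>0\}$. The pair $(\rho,u)$ is *admissible* if $\rho^{B/2}\in L^\infty H^1$ and

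$$\eta(\rho)\in L^2H^2\cap L^4W^{1,4},\qquad \eta(\rho)u\in L^2W^{1,4/3}\qquad\text{for all }\eta\in\mathcal C.$$

On $\{1/j<\rho<j\}$ we then set

$$q=\nabla\big(\chi_j(\rho)\log\rho\big),\qquad X=\nabla^2\big(\chi_j(\rho)\log\rho\big),\qquad \nabla u=\nabla\big(\chi_j(\rho)u\big).$$

By the locality of weak derivatives, these fields do not depend on $j$. We extend them by zero outside $P$.

Thus $q$ and $X$ are the gradient and the Hessian of $\log\rho$ on $P$. The chain rule gives $\nabla\rho^{B/2}=\frac B2\rho^{B/2}q$. For $\eta\in\mathcal C$ and $f'\in\mathcal C$, it also gives

$$\nabla f(\rho)=\rho f'q,\qquad \nabla(\eta q)=\eta X+\rho\eta'\,q\otimes q,\qquad \nabla(\eta u)=\eta\nabla u+\rho\eta'\,u\otimes q.\tag{2.1}$$

Here and below, the argument $\rho$ is often omitted.

We use Korn's inequality $\|z\|_{W^{1,p}(\Omega)}\le C(\|Dz\|_{L^p(\Omega)}+\|z\|_{L^p(\Omega)})$ for $1<p<\infty$. We also use two standard facts for such $p$. A sequence that is bounded in $L^p$ and converges a.e. converges weakly. Weak convergence in $L^p$ is preserved under multiplication by a uniformly bounded, a.e. convergent sequence.

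## 3 Modeling and main results

### 3.1 Classical formulation

Let $\gamma\ge1$, $\kappa>0$ and $-1\le\beta\le0$, and put $B=\beta+2$. We consider

$$\begin{aligned}\partial_t\rho+\operatorname{div}(\rho u)&=0,\\ \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma&=\operatorname{div}\Sigma,\qquad \Sigma=\mathbb S+\mathbb K,\end{aligned}\tag{3.1}$$

with initial data $(\rho_0,u_0)$. The Korteweg tensor is

$$\begin{aligned}\mathbb K&=\kappa\Big(\rho\operatorname{div}(\rho^\beta\nabla\rho)+\tfrac{1-\beta}2\rho^\beta|\nabla\rho|^2\Big)I-\kappa\rho^\beta\nabla\rho\otimes\nabla\rho\\&=\kappa\rho^B\Big[\big(\operatorname{tr}X+\tfrac{B+1}2|q|^2\big)I-q\otimes q\Big].\end{aligned}\tag{3.2}$$

The viscous stress is $\mathbb S=\mathbb A(x,t,\rho)Du$. The tensor $\mathbb A(x,t,r)$ is a symmetric linear map on symmetric matrices, measurable in $(x,t)$ and continuous in $r>0$. We assume that there are $a>0$ and exponents

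$$\frac{2\beta+4}3<\alpha_1\le\alpha_2<\frac{\beta+5}3\tag{3.3}$$

such that, in the sense of quadratic forms,

$$a\min\{r^{\alpha_1},r^{\alpha_2}\}\le\mathbb A(x,t,r)\le a^{-1}\max\{r^{\alpha_1},r^{\alpha_2}\}.\tag{3.4}$$

The isotropic example is

$$\mathbb S=2\mu\rho^{\alpha}\Big(Du-\tfrac1n\operatorname{div}u\,I\Big)+\zeta\rho^{\alpha'}\operatorname{div}u\,I,\tag{3.5}$$

with arbitrary $\mu,\zeta>0$ and arbitrary $\alpha,\alpha'$ in the interval (3.3). In contrast, (1.1) forces $\alpha'=\alpha$ and $\zeta=2\mu(\alpha-1+\frac1n)$.

Let $H(r)=r^\gamma/(\gamma-1)$ if $\gamma>1$, and $H(r)=r\log r-r+1$ if $\gamma=1$. The energy is

$$E=\int\tfrac12\rho|u|^2+\mathcal F(\rho),\qquad \mathcal F(\rho)=\int\Big(H(\rho)+\frac{2\kappa}{B^2}\big|\nabla\rho^{B/2}\big|^2\Big).$$

For smooth positive densities, $\nabla\rho^\gamma-\operatorname{div}\mathbb K=\rho\nabla(\delta\mathcal F/\delta\rho)$.

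### 3.2 Weak formulation and justification

We first introduce the weights. Put

$$h=\frac{B-1}2,\qquad \sigma=\max\{\alpha_2-1,\ B-\alpha_1\}.$$

By (3.3), $h\le\sigma<B/3$. Define

$$\omega(r)=r^\sigma(1+r)^{-\sigma-1/3},\qquad \theta=\frac{r\omega'}\omega,\qquad V=r\omega,\qquad W=r^B\omega,\qquad U=\frac{r^B}\omega.$$

They behave as follows.

| | $V$ | $W$ | $U$ |
|---|---|---|---|
| $r\le1$ | $\simeq r^{1+\sigma}$ | $\simeq r^{B+\sigma}$ | $\simeq r^{B-\sigma}$ |
| $r\ge1$ | $\simeq r^{2/3}$ | $\simeq r^{B-1/3}$ | $\simeq r^{B+1/3}$ |

From $\omega\le\min\{r^\sigma,r^{-1/3}\}$ and (3.4), we obtain

$$\omega\le1,\qquad \omega^2\le r^{B-1},\qquad aV\le\mathbb A\le a^{-1}U.\tag{3.6}$$

Moreover, $-\frac13\le\theta\le\frac B3$.

For an admissible pair, we define $\mathbb S=\mathbb A\,Du$ on $P$, and $\mathbb K$ on $P$ by the second line of (3.2). Both are set to zero outside $P$. We further put

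$$b=\omega q,\qquad \nabla b=\omega\,(X+\theta\,q\otimes q),\qquad \mathcal D=\mathbb S:Du,\qquad \mathcal G=W\big(|X|^2+|q|^4\big).$$

By (3.6) and the identities $UW=r^{2B}$, $U\omega^2=W$, we have pointwise

$$\begin{gathered}V|Du|^2\le C\mathcal D,\qquad |\mathbb S|^2\le CU\mathcal D,\qquad |\mathbb K|^2\le CU\mathcal G,\\ V|\nabla b|^2\le U|\nabla b|^2\le C\mathcal G,\qquad \rho|b|^2\le\rho^B|q|^2,\qquad \rho|b|^4\le\mathcal G.\end{gathered}\tag{3.7}$$

Finally, let

$$\mathcal N(\rho,u)=\operatorname*{ess\,sup}_{0<t<T}\Big(\int\rho(t)+E(t)\Big)+\iint(\mathcal D+\mathcal G).$$

If $\mathcal N$ is finite, Sobolev's inequality gives $\rho\in L^\infty L^{3B}$. Hence $U\in L^1$ and $\Sigma\in L^1$.

**Definition 3.1 (Weak solution).** An admissible pair $(\rho,u)$ is a weak solution of (3.1) with data $(\rho_0,u_0)$ of energy $E_0$ if the following conditions hold.

(i) *Regularity:* $\mathcal N(\rho,u)<\infty$, $V|\nabla u|^2\in L^1$ and $\rho\in C([0,T];L^1(\Omega))$.

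(ii) *Mass balance:* $\partial_t\rho+\operatorname{div}(\rho u)=0$ in $\mathcal D'(\Omega_T)$ and $\rho(0)=\rho_0$.

(iii) *Momentum balance:* for all $\varphi\in C_c^\infty(\Omega\times[0,T);\mathbb R^n)$,

$$\int\rho_0u_0\cdot\varphi(0)+\iint\Big(\rho u\cdot\partial_t\varphi+\big(\rho u\otimes u+\rho^\gamma I-\Sigma\big):\nabla\varphi\Big)=0.\tag{3.8}$$

(iv) *Energy inequality:* $E(t)+\int_0^t\!\int\mathcal D\le E_0$ for a.e. $t\in(0,T)$.

The test functions in (3.8) need not vanish near vacuum. The next proposition shows that defining the stresses on $P$ discards no singular contribution at its boundary.

**Proposition 3.2.** *Let $(\rho,u)$ be a weak solution and $k=(B+1)/2$. Then, in $\mathcal D'(\Omega_T)$,*

$$\begin{aligned}\mathbb K&=\frac\kappa B\,\Delta\rho^B\,I-\frac{4\kappa}{B^2}\Big(h\big|\nabla\rho^{B/2}\big|^2I+\nabla\rho^{B/2}\otimes\nabla\rho^{B/2}\Big),\\ \rho^k\nabla u&=\nabla(\rho^ku)-\frac{2k}B\sqrt\rho\,u\otimes\nabla\rho^{B/2}.\end{aligned}$$

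*Proof.* Apply (2.1) with $\eta=\chi_jr^B$ and with $\eta=\chi_jr^k$. The resulting terms are dominated by constant multiples of

$$\sqrt{U\mathcal G},\qquad \sqrt U\sqrt V\,|\nabla u|,\qquad \sqrt\rho\,|u|\,\rho^{B/2}|q|,$$

all of which are integrable. As $j\to\infty$, we obtain $\nabla^2\rho^B=B\rho^B(X+Bq\otimes q)$ and $\nabla(\rho^ku)=\rho^k(\nabla u+k\,u\otimes q)$. The assertions follow. $\square$

### 3.3 Main result

**Theorem 3.3 (Global existence of weak solutions).** *Let $n\in\{2,3\}$, $\gamma\ge1$, $\kappa>0$ and $-1\le\beta\le0$, and let $\mathbb A$ satisfy (3.3) and (3.4). Suppose that*

$$\rho_0\ge0,\qquad \rho_0\in L^\gamma(\Omega),\qquad \rho_0^{B/2}\in H^1(\Omega),\qquad \sqrt{\rho_0}\,u_0\in L^2(\Omega).$$

*Then, for every $T>0$, there exists a weak solution according to Definition 3.1. It satisfies*

$$\iint_P\Big(V(\rho)|\nabla u|^2+W(\rho)\big(|\nabla^2\log\rho|^2+|\nabla\log\rho|^4\big)\Big)\le CE_0,\tag{3.9}$$

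*where $C$ depends only on $a,\kappa,\beta,\alpha_1,\alpha_2$.*

**Remark 3.4.**

(i) For the classical capillary force $\kappa\rho\nabla\Delta\rho$, the theorem covers (3.5) with any $\alpha,\alpha'\in(\frac43,\frac53)$. For quantum capillarity, it covers any $\alpha,\alpha'\in(\frac23,\frac43)$.

(ii) The interval (3.3) is centered at the exponent $\alpha=(\beta+3)/2$, for which viscosity and capillarity scale alike. We do not claim that it is optimal. In particular, the case $\alpha=1$, $\beta=0$, treated under (1.1) in [AS22], is not included. Vanishing bulk viscosity and $\kappa=0$ are not included either.

The proof has three steps. We solve a regularized system with density diffusion and drag. We then show that (3.9) holds uniformly in the regularization. Finally, we pass to the limit in a truncated momentum equation and remove the truncations.

## 4 Proof of the main result

### 4.1 Preliminaries

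#### 4.1.1 Elementary bounds

**Lemma 4.1.** *Let $(\rho,u)$ be admissible with $\mathcal N(\rho,u)\le\Lambda$. The following statements hold, with bounds depending on the pair only through $\Lambda$.*

(i) *The density is bounded in $L^\infty L^{3B}$ and $\Sigma$ is bounded in $L^{4/3}$. Moreover,*

$$\operatorname*{ess\,sup}_t\int_{\{\rho\notin[1/j,j]\}}(\rho+U)\longrightarrow0\qquad(j\to\infty),$$

*uniformly over all such pairs.*

(ii) *For a.e. $t$, the function $\rho(t)$ is continuous, and $\int_0^T\max_\Omega\rho^{2/3}\,dt\le C$.*

(iii) *For $\eta\in\mathcal C$, the function $\eta(\rho)$ is bounded in $L^2H^2\cap L^4W^{1,4}$, and $\eta(\rho)u$ is bounded in $L^\infty L^2\cap L^2W^{1,4/3}$.*

*If in addition $\rho^{1/4}u\in L^4$, then $\eta(\rho)u\in\mathcal X$ for all $\eta\in\mathcal C$.*

*Proof.* (i) The first bound is Sobolev's inequality. Since $U^{9/4}\le C(1+r^{3B})$, the function $\sqrt U$ is bounded in $L^\infty L^{9/2}$. By (3.7), $\Sigma$ is then bounded in $L^2L^{18/13}\subset L^{4/3}$. The last assertion holds because $r+U(r)$ tends to zero as $r\to0$ and is $o(r^{3B})$ as $r\to\infty$.

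(ii) Let $Q(r)=\int_0^rW(s)^{1/4}s^{-1}\,ds$. Insert $\chi_j(s)$ in this integral, apply (2.1), and let $j\to\infty$. This gives $|\nabla Q(\rho)|\le\mathcal G^{1/4}$. Since $Q(r)\le C(1+r^{B/4})$, the function $Q(\rho)$ is bounded in $L^4W^{1,4}\subset L^4C^0$. Now $Q$ is a homeomorphism of $[0,\infty)$, and $Q(r)\ge cr^{1/6}$ for $r\ge1$.

(iii) The first bound follows from (2.1). The same formula shows that $D(\eta u)$ is bounded in $L^2+L^4L^{4/3}$, and Korn's inequality applies. If $\rho^{1/4}u\in L^4$, then $\eta u\in L^4$ and $D(\eta u)\in L^2$, which gives the last assertion. $\square$

#### 4.1.2 Coercivity of the capillary stress

For $f,g\in H^1(\Omega;\mathbb R^n)$ and $\Psi\in W^{1,4}(\Omega)$, we have

$$\int\big(g\operatorname{div}f-(g\cdot\nabla)f\big)\cdot\nabla\Psi=\int\Psi\big(\nabla f:\nabla g^{\mathsf T}-\operatorname{div}f\operatorname{div}g\big).\tag{4.1}$$

For smooth functions, this is an integration by parts. The general case follows by density, since $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$.

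**Lemma 4.2.** *There is $c=c(\kappa)>0$ such that every admissible pair with $\mathcal N<\infty$ satisfies*

$$\int\mathbb K:\nabla b\ge c\int\mathcal G\qquad\text{for a.e. }t.$$

*Proof.* Write $\ell=\operatorname{tr}X$ and $Y=Xq\cdot q$. By (3.2),

$$\kappa^{-1}\,\mathbb K:\nabla b=W\Big[\ell^2+(1+h+\theta)\,\ell|q|^2-Y+h\theta|q|^4\Big].\tag{4.2}$$

Since $rW'=(B+\theta)W$, we have the two identities

$$\int W\Big[\ell|q|^2+2Y+(B+\theta)|q|^4\Big]=0,\tag{4.3}$$

$$\int W\Big[\ell^2-|X|^2+(B+\theta)\big(\ell|q|^2-Y\big)\Big]=0.\tag{4.4}$$

For (4.3), integrate the divergence of $\chi_jW|q|^2q\in W^{1,1}(\Omega)$. For (4.4), use (4.1) with $\Psi=\chi_jW$ and $f=g=\chi_{3j}q$. In both cases the integrands are dominated by $C\mathcal G$, and $r\chi_j'(r)\to0$ pointwise. Hence we may let $j\to\infty$.

Put $\lambda=(1-6h)/8$. To the integral of (4.2), add $h+\lambda$ times (4.3) and subtract (4.4). The result is

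$$\kappa^{-1}\int\mathbb K:\nabla b=\int W\Big[|X|^2+X:Z+c_0|q|^4\Big],$$

where

$$Z=\lambda|q|^2I+(4h+\theta+2\lambda)\,q\otimes q,\qquad c_0=h\theta+(h+\lambda)(B+\theta).$$

As $n\le3$, we have $|Z|^2\le\big((4h+\theta+3\lambda)^2+2\lambda^2\big)|q|^4$. The bracket is therefore at least $|X+Z/2|^2+\frac14d\,|q|^4$, with

$$\begin{aligned}d&=4c_0-(4h+\theta+3\lambda)^2-2\lambda^2\\&=\tfrac{21}{64}+\tfrac{17}{16}h-\tfrac{35}{16}h^2+\tfrac32h\theta-\tfrac14\theta-\theta^2.\end{aligned}$$

This polynomial is concave in $(h,\theta)$. The point $(h,\theta)$ lies in the trapezoid $0\le h\le\frac12$, $-\frac13\le\theta\le\frac{1+2h}3$. At its vertices,

$$d(0,-\tfrac13)=\tfrac{173}{576},\qquad d(0,\tfrac13)=\tfrac{77}{576},\qquad d(\tfrac12,-\tfrac13)=\tfrac5{144},\qquad d(\tfrac12,\tfrac23)=\tfrac{29}{144}.$$

Hence $d\ge\frac5{144}$. Since $|Z|\le C|q|^2$, the claim follows. $\square$

#### 4.1.3 Compactness

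**Lemma 4.3.** *Let $(\rho_k,u_k)$ be admissible, with $\mathcal N(\rho_k,u_k)\le\Lambda$ and $\rho_k\in C([0,T];L^1(\Omega))$. Assume that*

$$\partial_t\rho_k+\operatorname{div}(\rho_ku_k-\varepsilon_k\rho_kb_k)=0,\qquad 0\le\varepsilon_k\le1.$$

*Assume also that, for every trigonometric polynomial $\psi$, the functions $t\mapsto\int\rho_ku_k\cdot\psi$ are bounded in $W^{1,1}(0,T)$ for large $k$. Then there are a subsequence and an admissible pair $(\rho,u)$ with the following properties.*

(i) *We have $\rho_k\to\rho$ in $C([0,T];L^1(\Omega))$ and a.e., and $\rho_ku_k\to\rho u$ in $L^1$. Moreover, $u_k\to u$ and $q_k\to q$ a.e. in $P$.*

(ii) *For every $\eta\in C_c(0,\infty)$, we have $\eta(\rho_k)\nabla u_k\rightharpoonup\eta(\rho)\nabla u$ in $L^{4/3}$. The fields $\eta(\rho_k)Du_k$, $\eta(\rho_k)X_k$ and $\eta(\rho_k)\Sigma_k$ converge weakly in $L^2$ to their counterparts for $(\rho,u)$.*

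(iii) *The quantities $\int_0^t\!\int\mathcal D$, $\iint\mathcal G$, $\iint V|\nabla u|^2$ and, for a.e. $t$, $E(t)$ are lower semicontinuous along the subsequence.*

*Proof.* The bound on $\rho_k^{B/2}$ in $L^\infty H^1$ places all $\rho_k(t)$ in one compact subset of $L^1(\Omega)$. By (3.7), the mass fluxes are bounded in $L^\infty L^1$. The Arzelà–Ascoli theorem gives the convergence of $\rho_k$.

Put $m_k=\rho_ku_k$. For each $j$, the fields $\chi_j(\rho_k)m_k$ are bounded in $L^2W^{1,4/3}$ by Lemma 4.1(iii). By Lemma 4.1(i) and the Cauchy–Schwarz inequality, $(1-\chi_j(\rho_k))m_k\to0$ in $L^1$ as $j\to\infty$, uniformly in $k$. Hence the spatial Fejér means of $m_k$ approximate $m_k$ in $L^1$, uniformly in $k$.

By assumption, each Fourier coefficient is relatively compact in $L^1(0,T)$. Thus $m_k\to m$ in $L^1$ and a.e. along a subsequence. Since

$$\|m_k\|_{L^1(\Omega_T\setminus P)}\le C\|\rho_k\|_{L^1(\Omega_T\setminus P)}^{1/2}\to0,$$

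we have $m=0$ outside $P$. Define $u=m/\rho$ on $P$.

For $\eta\in\mathcal C$, the functions $\eta(\rho_k)$ and $\eta(\rho_k)u_k$ converge a.e. By Lemma 4.1(iii), they converge weakly in the spaces of Definition 2.1. So $(\rho,u)$ is admissible. By interpolation, $\chi_j(\rho_k)\log\rho_k$ converges strongly in $L^2H^1$. A diagonal argument gives $q_k\to q$ a.e. in $P$.

For (ii), write $\eta(\rho_k)\nabla u_k=\eta(\rho_k)\nabla(\chi_j(\rho_k)u_k)$ with $j$ large, and argue likewise for $X_k$. The $L^2$ bounds come from $\mathcal D$ and $\mathcal G$. The convergence of $\eta(\rho_k)\Sigma_k$ follows because its coefficients converge boundedly a.e., while $\eta(\rho_k)q_k\otimes q_k$ converges a.e. and is bounded in $L^2$.

For (iii), insert the factor $\chi_j(\rho_k)^2$ in the space-time integrals, use (ii) and convexity, and let $j\to\infty$. For $E(t)$, use (i) and Fatou's lemma. $\square$

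### 4.2 The regularized problem

For $0<\varepsilon\le1$, we put $v=u-\varepsilon b$ and consider

$$\begin{aligned}\partial_t\rho+\operatorname{div}(\rho v)&=0,\\ \partial_t(\rho u)+\operatorname{div}(\rho u\otimes v)+\nabla\rho^\gamma+\varepsilon\rho|u|^2u&=\operatorname{div}\Sigma.\end{aligned}\tag{4.5}$$

A separate transport velocity of this kind is used in [FV10], and the cubic drag in [VY16, LV18, AS22]. With a spatial mollifier $\varrho_\varepsilon$, we define smooth data by

$$(\rho_0^\varepsilon)^{B/2}=\rho_0^{B/2}*\varrho_\varepsilon+\varepsilon,\qquad \sqrt{\rho_0^\varepsilon}\,u_0^\varepsilon=(\sqrt{\rho_0}\,u_0)*\varrho_\varepsilon.$$

As $\varepsilon\to0$, their energies $E_0^\varepsilon$ tend to $E_0$, and $\rho_0^\varepsilon\to\rho_0$ in $L^1(\Omega)$. Moreover, $u_0^\varepsilon\to u_0$ a.e. on $\{\rho_0>0\}$.

**Proposition 4.4.** *System (4.5) with these data has an admissible weak solution such that $\mathcal N<\infty$, $\rho\in C([0,T];L^1(\Omega))$, $\rho^\gamma\in L^{4/3}$ and $\rho^{1/4}u\in L^4$. It satisfies*

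$$E(t)+\int_0^t\!\!\int\big(\mathcal D+\varepsilon\rho|u|^4\big)\le E_0^\varepsilon\qquad\text{for a.e. }t,\tag{4.6}$$

*and, whenever $f'\in\mathcal C$,*

$$\partial_tf(\rho)=-\rho f'(\rho)\big(\operatorname{div}v+v\cdot q\big)\in L^2.\tag{4.7}$$

*Proof.* Let $Y_N$ be the space of trigonometric polynomial vector fields of degree at most $N$. We seek $u(t)\in Y_N$, with $u(0)$ the projection of $u_0^\varepsilon$. We impose the first equation of (4.5) pointwise and test the second with $Y_N$. By Appendix B, a solution with positive, spatially smooth density exists for as long as $u$ stays bounded in $Y_N$.

Test with $u$ and use $\frac d{dt}\mathcal F(\rho)=\int(\nabla\rho^\gamma-\operatorname{div}\mathbb K)\cdot v$. This gives

$$\frac{dE}{dt}+\int\mathcal D+\varepsilon\int\Big(\rho|u|^4+\gamma\omega\rho^\gamma|q|^2+\mathbb K:\nabla b\Big)=0.\tag{4.8}$$

By Lemma 4.2, the energy decreases. Hence $\rho(t)$ remains in a compact subset of $L^1(\Omega)$ whose elements are nonnegative and have the same positive mass. A nonzero trigonometric polynomial vanishes only on a null set. By compactness, $\|u\|_{Y_N}^2\le C_N\int\rho|u|^2$. The solution is therefore global.

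For fixed $\varepsilon$, identity (4.8) and Lemma 4.2 bound $\mathcal N$ and $\|\rho^{1/4}u\|_{L^4}$ independently of $N$. By (3.7), $\rho^{1/4}v$ is bounded in $L^4$ as well.

Next, put $\bar\rho=\max\{\rho,1\}$ and $y=\bar\rho^{(\gamma-1/3)/2}$. By (4.8), $y$ is bounded in $L^2H^1\subset L^2L^6$. Since $\gamma\ge1$,

$$\int\bar\rho^{4\gamma/3}\le\int y^2\bar\rho^{2\gamma/3}\le\|y\|_{L^6(\Omega)}^2\Big(\int\bar\rho^\gamma\Big)^{2/3}.$$

Thus $\rho^\gamma$ is bounded in $L^{4/3}$.

All terms in the momentum equation are now bounded in $L^1$, so Lemma 4.3 applies as $N\to\infty$. The pressure converges in $L^1$. After multiplication by $\chi_j(\rho)$, the terms $\rho b$, $\rho u\otimes v$, $\rho|u|^2u$ and $\Sigma$ converge weakly. By Hölder's inequality and Lemma 4.1(i), their parts in $\{\rho\notin[1/j,j]\}$ are small in $L^1$ for large $j$, uniformly in $N$. This yields (4.5).

The right-hand side of (4.7) is bounded in $L^2$ and converges weakly by Lemma 4.3(i) and (ii). Finally, (4.6) follows by lower semicontinuity. $\square$

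The next lemma gives the momentum equation on sets where the density is bounded above and below. We abbreviate

$$g=\gamma\rho^\gamma q+\varepsilon\rho|u|^2u.$$

**Lemma 4.5.** *Let $(\rho,u)$ be given by Proposition 4.4. Let $J\subset(0,\infty)$ be a compact interval, and let $\vartheta\in\mathcal C$ equal one near $J$. Then $z=\vartheta(\rho)u$ satisfies the assumptions of Lemma A.1 with $z_0=\vartheta(\rho_0^\varepsilon)u_0^\varepsilon$. For every $\xi\in\mathcal X$ that vanishes where $\rho\notin J$,*

$$\langle\partial_tz,\rho\xi\rangle+\iint\Big(\rho\,(v\cdot\nabla)u\cdot\xi+\Sigma:\nabla\xi+g\cdot\xi\Big)=0.\tag{4.9}$$

*Proof.* Put $F=\rho u\otimes v+\rho^\gamma I-\Sigma$. From Lemma 4.1(i) and $\rho^{1/4}u,\rho^{1/4}v\in L^4$, we obtain

$$F\in L^{4/3},\qquad \rho u\in L^2,\qquad \rho|u|^3\in L^1.$$

By reflection at $t=0$ and mollification, the momentum equation extends to bounded test functions which vanish near $T$, have time derivative in $L^2$, and have gradient in $L^4$.

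By (2.1) and (4.7), we may therefore test with $e\varphi$, where $e=\vartheta(\rho)/\rho$ and $\varphi$ is smooth. This gives (A.1) with

$$A=eF\in L^2,\qquad f=\rho u\,\partial_te+F\nabla e-\varepsilon\vartheta(\rho)|u|^2u\in L^{4/3}.$$

Moreover, $z\in\mathcal X$ by Lemma 4.1.

On $\{\rho\in J\}$, we have $e=1/\rho$ and $\partial_te=(\operatorname{div}v+v\cdot q)/\rho$. Consequently,

$$\langle\partial_tz,\rho\xi\rangle=\iint\Big(F:\nabla\xi+\operatorname{div}(\rho v)\,u\cdot\xi-\varepsilon\rho|u|^2u\cdot\xi\Big).$$

After multiplication by $\vartheta(\rho)$, the fields $\rho v$ and $u$ belong to $\mathcal X$. We may thus integrate the convective term and the pressure by parts, which gives (4.9). $\square$

### 4.3 Uniform estimates

So far, the bound on $\mathcal G$ depends on $\varepsilon$. The following proposition replaces the Bresch–Desjardins entropy.

**Proposition 4.6.** *The solutions of Proposition 4.4 satisfy*

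$$\iint\big(V|\nabla u|^2+\mathcal G\big)\le CE_0^\varepsilon,$$

*where $C$ depends only on $a,\kappa,\beta,\alpha_1,\alpha_2$.*

*Proof.* Define

$$\Psi_j(r)=\int_0^r\chi_j\omega\,ds,\qquad \Psi(r)=\int_0^r\omega\,ds.$$

Since $V'=(1+\theta)\omega$, we have $0\le\Psi_j\le\Psi\simeq V$. Note that $\nabla\Psi_j(\rho)=\rho\chi_jb$.

Let $\tau\in C_c^\infty(0,T)$ with $0\le\tau\le1$. We use (4.9) with $\xi=\tau\chi_jb$ and apply Lemma A.1(i). By (4.7),

$$\partial_t\Psi_j=-\chi_jV\operatorname{div}v-v\cdot\nabla\Psi_j.$$

Hence

$$\iint\tau\Big(\Sigma:\nabla(\chi_jb)+\chi_j\,g\cdot b\Big)=\int_0^T\tau'J_j\,dt+\int_0^T\tau I_j\,dt,\tag{4.10}$$

where $J_j=\int\chi_j\rho u\cdot b$ and

$$I_j=\int\Big(\chi_jV\operatorname{div}u\operatorname{div}v+\big(v\operatorname{div}u-(v\cdot\nabla)u\big)\cdot\nabla\Psi_j\Big).$$

By (3.7) and (4.6), $|J_j|\le CE_0^\varepsilon$ for a.e. $t$.

For a.e. $t$, the density is bounded by Lemma 4.1(ii). We may therefore apply (4.1) to the fields $\chi_i(\rho)u$ and $\chi_i(\rho)v$, with $i=i(t)$ large. It follows that

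$$I_j=\int\Big(\Psi_j\,\nabla u:\nabla v^{\mathsf T}+(\chi_jV-\Psi_j)\operatorname{div}u\operatorname{div}v\Big).$$

Since $\nabla b$ is symmetric,

$$\nabla u:\nabla v^{\mathsf T}=2|Du|^2-|\nabla u|^2-\varepsilon\,Du:\nabla b.$$

In particular, the full gradient appears with the favorable sign. Using (3.7), we obtain

$$I_j\le-\int\Psi_j|\nabla u|^2+C\int\big(\mathcal D+\sqrt{\mathcal D\mathcal G}\big).\tag{4.11}$$

The pressure contributes $\gamma\chi_j\omega\rho^\gamma|q|^2\ge0$ to the left-hand side of (4.10). Again by (3.7),

$$|\mathbb S:\nabla b|\le C\sqrt{\mathcal D\mathcal G},\qquad \varepsilon\rho|u|^3|b|\le\big(\varepsilon\rho|u|^4\big)^{3/4}\mathcal G^{1/4}.$$

Moreover, $|\Sigma:\nabla(\chi_jb)|\le C(\mathcal D+\mathcal G)\in L^1$, uniformly in $j$.

Insert (4.11) into (4.10). Let $\tau\uparrow1$ with $\int_0^T|\tau'|\le2$, and then let $j\to\infty$. Dominated convergence and Fatou's lemma give

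$$\iint\big(\Psi|\nabla u|^2+\mathbb K:\nabla b\big)\le CE_0^\varepsilon+C\iint\Big(\mathcal D+\sqrt{\mathcal D\mathcal G}+\big(\varepsilon\rho|u|^4\big)^{3/4}\mathcal G^{1/4}\Big).$$

By Lemma 4.2, the left-hand side controls $\iint(V|\nabla u|^2+\mathcal G)$. Since $\iint\mathcal G$ is finite, Young's inequality and (4.6) finish the proof. $\square$

### 4.4 Degenerate limit

Fix $\Gamma_1\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ with $\Gamma_1(y)=y$ near the origin. For $M\ge1$, put $\Gamma(y)=M\Gamma_1(y/M)$. Then

$$|\Gamma(y)|\le C\min\{|y|,M\},\qquad |\Gamma'|\le C,\qquad |\Gamma''|\le C/M.$$

Let $\eta=\chi_{\delta,R}$.

**Lemma 4.7 (Truncated momentum equation).** *For $\varphi\in C_c^\infty(\Omega\times[0,T);\mathbb R^n)$, the solutions of Proposition 4.4 satisfy*

$$\begin{aligned}&\int\rho_0^\varepsilon\,\eta(\rho_0^\varepsilon)\,\Gamma(u_0^\varepsilon)\cdot\varphi(0)+\iint\eta\,\rho\,\Gamma(u)\cdot\big(\partial_t\varphi+(v\cdot\nabla)\varphi\big)\\&\qquad-\iint\eta\Big(\Gamma'(u)\Sigma:\nabla\varphi+\Gamma'(u)g\cdot\varphi\Big)=\iint\mathcal R\cdot\varphi,\end{aligned}\tag{4.12}$$

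*where, with constants independent of $\varepsilon$, $\delta$ and $M$,*

$$\|\mathcal R\|_{L^1}\le C_R\frac{\delta^{h-\sigma}}M+C\Big(M\delta^{(1-\sigma)/2}+\delta^{(B-3\sigma)/4}+R^{-1/6}\Big).\tag{4.13}$$

*The constant $C$ is also independent of $R$.*

*Proof.* Use (4.9) with $\xi=\eta(\rho)\Gamma'(u)^{\mathsf T}\varphi$, and apply Lemma A.1(ii) with $\psi=\rho\eta(\rho)\varphi$. Integrate the convective term by parts and note that, by (4.7),

$$\partial_t(\rho\eta)+\operatorname{div}(\rho\eta v)=-\rho^2\eta'\operatorname{div}v.$$

This gives (4.12) with

$$\mathcal R_i=\rho\eta'\Big(\rho\,\Gamma_i(u)\operatorname{div}v+\big(\Gamma'(u)\Sigma q\big)_i\Big)+\eta\sum_{j,k,l}\partial_k\partial_l\Gamma_i(u)\,\Sigma_{kj}\,\partial_ju_l,$$

where $\Gamma_i$ here denotes the $i$-th component of $\Gamma$.

Put $G=(\mathcal D+\mathcal G+V|\nabla u|^2)^{1/2}$. By (4.6) and Proposition 4.6, both $\|G\|_{L^2}$ and $\mathcal N$ are bounded independently of $\varepsilon$. By (3.7), we have on $P$

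$$|\Sigma|\le CU^{1/2}G,\qquad |\nabla u|+|\operatorname{div}v|\le CV^{-1/2}G,\qquad |q|\le W^{-1/4}G^{1/2}.$$

*Velocity truncation.* On the support of $\eta$, we have $(U/V)^{1/2}=\rho^h/\omega\le C_R\delta^{h-\sigma}$. The term containing $\Gamma''$ is thus bounded by $C_R\delta^{h-\sigma}M^{-1}G^2$.

*Small densities.* On $\{\delta/2\le\rho\le\delta\}$, the two terms containing $\eta'$ are bounded by

$$CM\rho V^{-1/2}G\le CM\delta^{(1-\sigma)/2}G$$

and

$$CU^{1/2}W^{-1/4}G^{3/2}\le C\delta^{(B-3\sigma)/4}G^{3/2}.$$

*Large densities.* On $\{R\le\rho\le2R\}$, they are bounded by

$$CR^{1/6}\sqrt\rho\,|u|\,G\qquad\text{and}\qquad C\rho^{(B+1)/4}G^{3/2}.$$

By Lemma 4.1(ii), the set of times with $\max_\Omega\rho\ge R$ has measure at most $CR^{-2/3}$. Since $\sqrt\rho\,u$ is bounded in $L^\infty L^2$, the first term has integral at most $CR^{1/6}R^{-1/3}$.

By Hölder's inequality and Lemma 4.1(i), the second has integral at most

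$$C\Big(\iint_{\{\rho\ge R\}}\rho^{B+1}\Big)^{1/4}\le CR^{(1-2B)/4}\le CR^{-1/6}.$$

Adding these estimates proves (4.13). $\square$

### 4.5 Existence of weak solutions

*Proof of Theorem 3.3.* Let $(\rho_\varepsilon,u_\varepsilon)$ be the solutions of Proposition 4.4. By Proposition 4.6, $\mathcal N(\rho_\varepsilon,u_\varepsilon)$ is bounded. By (3.7) and (4.6),

$$\|\varepsilon\rho_\varepsilon b_\varepsilon\|_{L^1}\le C\varepsilon,\qquad \big\|\varepsilon\rho_\varepsilon|u_\varepsilon|^3\big\|_{L^1}\le C\varepsilon^{1/4}.\tag{4.14}$$

The momentum fluxes are bounded in $L^1$. Hence Lemma 4.3 provides a sequence $\varepsilon\to0$ and an admissible limit $(\rho,u)$. Parts (i), (ii) and (iv) of Definition 3.1, as well as (3.9), follow from that lemma, (4.6), (4.14) and Proposition 4.6. It remains to prove (3.8).

*Step 1: the limit $\varepsilon\to0$.* Keep $\delta$, $R$ and $M$ fixed. The functions $\eta(\rho_\varepsilon)\Gamma(u_\varepsilon)$ and $\eta(\rho_\varepsilon)\Gamma'(u_\varepsilon)$ are bounded and converge a.e. in $\Omega_T$.

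Let $j$ be so large that $\chi_j=1$ on the support of $\eta$. By Lemma 4.3, the fields $\rho_\varepsilon u_\varepsilon$, $\Sigma_\varepsilon$ and $\rho_\varepsilon^\gamma q_\varepsilon$, multiplied by $\chi_j(\rho_\varepsilon)$, converge weakly in $L^2$. The terms carrying a factor $\varepsilon$ vanish by (4.14).

Consequently, the left-hand side of (4.12) converges to the same expression for $(\rho,u)$, with data $(\rho_0,u_0)$, $v=u$ and $g=\gamma\rho^\gamma q$. Its absolute value is at most $\|\varphi\|_\infty$ times the right-hand side of (4.13).

*Step 2: the limits $\delta\to0$ and $M\to\infty$.* The inequality $\sigma<B/3$ is equivalent to $\sigma-h<(1-\sigma)/2$. We can therefore choose $\nu$ with

$$0\le\sigma-h<\nu<\frac{1-\sigma}2$$

and set $M=\delta^{-\nu}$. For fixed $R$, the first three terms in (4.13) then tend to zero with $\delta$.

On $P$, we have $\Gamma(u)\to u$, $\Gamma'(u)\to I$ and $\eta(\rho)\to\eta_R(\rho):=1-\phi(\rho/2R)$. The integrands vanish outside $P$. They are dominated by a constant multiple of

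$$\rho|u|+\rho|u|^2+|\Sigma|+\mathbf 1_{\{\rho\le2R\}}\,\rho^\gamma|q|.$$

This function is integrable because $\gamma\ge B/2$. For the same reason, the chain rule gives

$$\gamma\,\eta_R(\rho)\rho^\gamma q=\nabla p_R(\rho),\qquad p_R(r)=\int_0^r\gamma s^{\gamma-1}\eta_R(s)\,ds.$$

We conclude that

$$\begin{aligned}\Big|\int\eta_R(\rho_0)\rho_0u_0\cdot\varphi(0)&+\iint\eta_R(\rho)\Big(\rho u\cdot\partial_t\varphi+(\rho u\otimes u-\Sigma):\nabla\varphi\Big)\\&+\iint p_R(\rho)\operatorname{div}\varphi\,\Big|\le CR^{-1/6}\|\varphi\|_\infty.\end{aligned}$$

*Step 3: the limit $R\to\infty$.* We have $\eta_R\to1$, $p_R(r)\to r^\gamma$ and $0\le p_R(r)\le r^\gamma$. Dominated convergence yields (3.8). $\square$

## Appendix A. Product and chain rules

**Lemma A.1.** *Let $z\in\mathcal X$, $A\in L^2$, $f\in L^{4/3}$ and $z_0\in L^2(\Omega)$ satisfy*

$$\int z_0\cdot\varphi(0)+\iint\big(z\cdot\partial_t\varphi+A:\nabla\varphi+f\cdot\varphi\big)=0\tag{A.1}$$

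*for all $\varphi\in C_c^\infty(\Omega\times[0,T);\mathbb R^n)$. For $\xi\in\mathcal X$, write $\langle\partial_tz,\xi\rangle=\iint(A:\nabla\xi+f\cdot\xi)$.*

(i) *If $\Psi\in L^2H^2\cap L^4W^{1,4}\cap H^1(0,T;L^2(\Omega))$ and $\tau\in C_c^\infty(0,T)$, then*

$$\langle\partial_tz,\tau\nabla\Psi\rangle=\iint\big(\tau\operatorname{div}z\;\partial_t\Psi-\tau'z\cdot\nabla\Psi\big).$$

(ii) *If $\Gamma\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ and $\psi\in\mathcal X\cap L^\infty\cap H^1(0,T;L^2(\Omega))$ vanishes near $T$, then*

$$\langle\partial_tz,\Gamma'(z)^{\mathsf T}\psi\rangle=-\iint\Gamma(z)\cdot\partial_t\psi-\int\Gamma(z_0)\cdot\psi(0).$$

*Proof.* Denote spatial mollification by a superscript $\delta$. Then $z^\delta$ is absolutely continuous in time with values in $C^1(\Omega)$, and

$$\partial_tz^\delta=-\operatorname{div}A^\delta+f^\delta,\qquad z^\delta(0)=z_0^\delta.$$

Both formulas hold for $z^\delta$ by ordinary integration by parts.

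As $\delta\to0$, we have $z^\delta\to z$ in $\mathcal X$, $A^\delta\to A$ in $L^2$ and $f^\delta\to f$ in $L^{4/3}$. Since $\psi$, $\Gamma'$ and $\Gamma''$ are bounded, we also have $\Gamma'(z^\delta)^{\mathsf T}\psi\to\Gamma'(z)^{\mathsf T}\psi$ in $\mathcal X$. We may therefore pass to the limit. $\square$

## Appendix B. Local solvability of the Galerkin system

Let $\bar u\in C([0,t_*];Y_N)$, and consider

$$\partial_t\rho+\operatorname{div}(\rho\bar u)=\varepsilon\operatorname{div}\big(\omega(\rho)\nabla\rho\big),\qquad \rho(0)=\rho_0^\varepsilon.$$

The maximum principle bounds $\rho$ between positive constants that depend on $\rho_0^\varepsilon$ and $\int_0^{t_*}\|\operatorname{div}\bar u\|_\infty\,dt$. The equation is thus uniformly parabolic, and its drift is smooth in space.

By the classical theory of quasilinear parabolic equations [LSU68, Chapters IV and V], it has a unique solution. All derivatives $\nabla^i\rho$ and $\partial_t\nabla^i\rho$ are bounded in terms of the data, an upper bound for $t_*$, and $\sup_t\|\bar u\|_{Y_N}$. These bounds and uniqueness imply that $\rho$ depends continuously on $\bar u$ in $C([0,t_*];C^3(\Omega))$.

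Let $u_N^0$ be the projection of $u_0^\varepsilon$, and let $\bar v$ and $\bar\Sigma$ be formed from $(\rho,\bar u)$. Define $u(t)\in Y_N$ by requiring, for all $\psi\in Y_N$,

$$\int\rho(t)u(t)\cdot\psi=\int\rho_0^\varepsilon u_N^0\cdot\psi+\int_0^t\!\!\int\Big(\big(\rho\bar u\otimes\bar v+\rho^\gamma I-\bar\Sigma\big):\nabla\psi-\varepsilon\rho|\bar u|^2\bar u\cdot\psi\Big).$$

The map $\bar u\mapsto u$ is continuous, and $u(0)=u_N^0$. Moreover, $u$ is Lipschitz in time, with a constant controlled by $\sup_t\|\bar u\|_{Y_N}$.

For small $t_*$, this map sends the closed unit ball around $u_N^0$ into a compact subset of itself. Schauder's theorem provides a fixed point. The same bounds allow the solution to be continued for as long as $u$ remains bounded in $Y_N$.
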